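\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Scattered subspaces and MRD codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zini and Zullo (2020) showed that $h$-scattered $\fq$-subspaces of dimension $\frac{rn}{h+1}$ in $V(r,q^n)$ correspond to maximum rank distance (MRD) codes with parameters $(\frac{rn}{h+1},n,q;n-h)$ and right idealiser isomorphic to $\fqn$. We give a short, self-contained proof. The two sides of the correspondence express the injectivity and the surjectivity of the same linear maps, whose domain and codomain have equal dimension. Neither the duality theorem for MRD codes, nor the Delsarte duality of subspaces, nor the MacWilliams identities are used.
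\end{abstract}

\section{Introduction}

Let $V$ be an $r$-dimensional vector space over $\fqn$ and let $1\le h<r$. An $\fq$-subspace $S$ of $V$ is \emph{$h$-scattered} when its $\fqn$-span is $V$ and no $h$-dimensional $\fqn$-subspace contains $h+1$ vectors of $S$ which are independent over $\fq$. The case $h=1$ goes back to Blokhuis and Lavrauw \cite{BL}. The general notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}, who proved that $\dim_{\fq}S\le\frac{rn}{h+1}$ when $h<n$.

Subspaces attaining this bound were linked to MRD codes in \cite{Sheekey,CMPZ17,PZ} for $h=1$, and in \cite{Lunardon,SVdV} for $h=r-1$. The main theorem of Zini and Zullo \cite{ZZ} covers every $h\le n-3$. It says that the $h$-scattered subspaces of dimension $\frac{rn}{h+1}$ give, through their ordinary duals, MRD codes with parameters $(\frac{rn}{h+1},n,q;n-h)$ and right idealiser isomorphic to $\fqn$, and that all such $\fq$-linear codes arise in this way, up to equivalence. The difficult point is that a subspace $S$ of this dimension is $h$-scattered exactly when its dual meets every one-dimensional $\fqn$-subspace in $\fq$-dimension at most $h$. The shortest earlier proof of this fact that we know is due to Marino, Neri and Trombetti \cite{MNT}. It passes to a dual code and applies Delsarte's theorem that the dual of an MRD code is MRD.

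In this paper we give a direct proof. For each $(h+1)$-dimensional $\fq$-subspace $A$ of $\fqn$, consider the multiplication map
\[ A\otimes_{\fq}S\longrightarrow V,\qquad a\otimes\bs\longmapsto a\bs. \]
All these maps are injective if and only if $S$ is $h$-scattered; in the language of direct sums, this is a recent lemma of Giannoni \cite[Lemma 2.1]{Giannoni}, which we reprove. We observe that they are all surjective if and only if the dual of $S$ has the required intersections. Both spaces have dimension $rn$, so the two conditions agree. We also shorten the reconstruction of the subspace from the code. The whole correspondence then rests on linear algebra, basic facts on finite fields and Wedderburn's theorem on finite division rings. It is obtained for all $h\le n-2$, a range also reached by the method of \cite{MNT} (see \cite[Proposition 2.3]{GN}).

Section \ref{sec:pre} fixes the notation and proves two lemmas on codes. Section \ref{sec:codes} goes from subspaces to codes and back. Section \ref{sec:char} contains the central argument (Theorem \ref{th:char}) and the correspondence (Theorem \ref{th:main}), and Section \ref{sec:known} compares them with earlier proofs. Section \ref{sec:hyp} recovers the intersection numbers with hyperplanes, and Section \ref{sec:concl} discusses the hypotheses.

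\section{Preliminaries}\label{sec:pre}

Throughout, $V=\fqn^r$. Subspaces, dimensions, linear maps and tensor products are over $\fq$, unless $\fqn$ is mentioned. A \emph{hyperplane} is an $(r-1)$-dimensional $\fqn$-subspace of $V$.

\subsection{Ordinary duality}

The form $\sigma(\bu,\bv)=\mathrm{Tr}_{q^n/q}(\sum_i u_iv_i)$ on $V$ is $\fq$-bilinear, symmetric and non-degenerate, and
\begin{equation}\label{eq:adj}
\sigma(a\bu,\bv)=\sigma(\bu,a\bv)\qquad\text{for all }a\in\fqn.
\end{equation}
The \emph{ordinary dual} $S^\perp$ of a subspace $S$ is its orthogonal complement with respect to $\sigma$. The \emph{weight} of a vector $\bv\ne\bz$ with respect to a subspace $U$ is
\[ w_U(\bv)=\dim\,(U\cap\langle\bv\rangle_{\fqn})=\dim\,\{a\in\fqn\colon a\bv\in U\}. \]
The hyperplanes are the spaces $H_{\bv}=\{\bu\colon\sum_i u_iv_i=0\}=\langle\bv\rangle_{\fqn}^\perp$ with $\bv\neq\bz$. Since $S\cap H_{\bv}=(S^\perp+\langle\bv\rangle_{\fqn})^\perp$, Grassmann's formula gives
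\begin{equation}\label{eq:hyp}
\dim(S\cap H_{\bv})=\dim S-n+w_{S^\perp}(\bv).
\end{equation}
In \cite{ZZ} the dot product may be replaced by any non-degenerate reflexive sesquilinear form. This changes $S^\perp$ by a semilinear bijection of $V$, which preserves its dimension and its set of weights.

\subsection{Rank metric codes}

Let $W$ be an $\fq$-vector space of dimension $t$. A \emph{code} with parameters $(t,n,q;d)$ is a non-zero subspace $\cC$ of $\Hom(\fqn,W)$ whose non-zero elements have minimum rank $d$. It is \emph{MRD} if
\[ \dim\cC=\max\{t,n\}\,(\min\{t,n\}-d+1). \]
If $X$ and $Y$ are invertible linear maps of $W$ and of $\fqn$, then $X\circ\cC\circ Y$ is \emph{equivalent} to $\cC$; no other equivalences will be needed. The \emph{right idealiser} of $\cC$ is the $\fq$-algebra
\[ R(\cC)=\{Z\in\Hom(\fqn,\fqn)\colon f\circ Z\in\cC\text{ for all }f\in\cC\}. \]
We write $\mathcal F_n$ for the field of the maps $\omega_a\colon x\mapsto ax$, with $a\in\fqn$.

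The next two lemmas are known; see \cite{Delsarte} and \cite[Theorem 5.4 and Corollary 5.6]{LTZ}, respectively. We include proofs.

\begin{lemma}\label{lem:res}
Let $\cC$ have parameters $(t,n,q;n-h)$ with $t\ge n$. Then $\dim\cC\le t(h+1)$. If $\cC$ is MRD, then the restriction map $\cC\to\Hom(A,W)$ is surjective for each subspace $A\subseteq\fqn$ of dimension at most $h+1$.
\end{lemma}

\begin{proof}
If $\dim A=h+1$, no non-zero element of $\cC$ vanishes on $A$. Hence restriction is injective, which gives the bound, and it is bijective when $\cC$ is MRD. If $A$ is smaller, enlarge it to dimension $h+1$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\cC$ be MRD with parameters $(t,n,q;n-h)$, where $t\ge n$ and $h\le n-2$. Then $R(\cC)$ is a field of order at most $q^n$.
\end{lemma}

\begin{proof}
Suppose that $Z\in R(\cC)$ has rank $\rho$ with $0<\rho<n$. Take $A\subseteq\im Z$ of dimension $\min\{\rho,h+1\}$. By Lemma \ref{lem:res}, some $f\in\cC$ has rank one on $A$. Then $f\circ Z\in\cC$ and
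\[ 0<\rk(f\circ Z)\le 1+\rho-\dim A=\max\{1,\rho-h\}<n-h, \]
which is impossible. So every non-zero element of $R(\cC)$ is invertible. Thus $R(\cC)$ is a finite division ring, hence a field by Wedderburn's theorem, and $Z\mapsto Z(1)$ is injective on it.
\end{proof}

\section{From $\fq$-subspaces to MRD codes and back}\label{sec:codes}

We use the construction of \cite{CMPZ17,ZZ}. Let $U$ be a subspace of $V$ of codimension $t$, and let $G\colon V\to W$ be a linear map with kernel $U$, where $\dim W=t$. Put
\[ \Gamma_{\bv}\colon\fqn\to W,\quad a\mapsto G(a\bv),\qquad\qquad \cC_{U,G}=\{\Gamma_{\bv}\colon\bv\in V\}. \]
Two choices of $G$ differ by an element of $\mathrm{GL}(W)$, so they give equivalent codes. The map $\bv\mapsto\Gamma_{\bv}$ is linear and, for $\bv\ne\bz$,
\begin{equation}\label{eq:rank}
\rk\Gamma_{\bv}=n-w_U(\bv).
\end{equation}

\begin{theorem}\label{th:code}
Let $t\ge n$ and $0\le h<n$. Then $\cC_{U,G}$ is an MRD code of dimension $rn$ with parameters $(t,n,q;n-h)$ if and only if
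\[ t(h+1)=rn\qquad\text{and}\qquad w_U(\bv)\le h\ \text{ for all }\bv\ne\bz. \]
If this holds and $h\le n-2$, then $R(\cC_{U,G})=\mathcal F_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:rank}, the condition on the weights says that $\cC_{U,G}$ has dimension $rn$ and minimum rank at least $n-h$. When $rn=t(h+1)$, the bound in Lemma \ref{lem:res} forces the minimum rank to be exactly $n-h$. The first claim now follows from the definition of an MRD code. Since $\Gamma_{\bv}\circ\omega_a=\Gamma_{a\bv}$, the right idealiser contains $\mathcal F_n$, and Lemma \ref{lem:ideal} gives equality.
\end{proof}

For the converse we evaluate codewords at $1$, as in \cite{PZ,ZZ}.

\begin{theorem}\label{th:converse}
Let $\cC$ be MRD with parameters $(t,n,q;n-h)$, where $t\ge n$, $h\le n-2$ and $|R(\cC)|=q^n$. Then $r=t(h+1)/n$ is an integer, and $\cC$ is equivalent to $\cC_{U,G}$ for some subspace $U$ of $\fqn^r$ of codimension $t$.
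\end{theorem}

\begin{proof}
By Lemma \ref{lem:ideal} there is an isomorphism of $\fq$-algebras $\varphi\colon\fqn\to R(\cC)$. The rule $af=f\circ\varphi(a)$ makes $\cC$ an $\fqn$-vector space of dimension $r$, which we take as $V$. The map $G\colon\cC\to W$, $f\mapsto f(1)$, is surjective by Lemma \ref{lem:res}, so $U=\ker G$ has codimension $t$. The linear map $Y\colon a\mapsto\varphi(a)(1)$ of $\fqn$ is invertible, because $\varphi(a)$ is invertible for $a\ne0$. Finally, $\Gamma_f(a)=G(af)=f(Y(a))$, so that $\cC_{U,G}=\cC\circ Y$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.2]{ZZ}, the inequality $t\ge n$ is listed among the consequences of the MRD property. It has to be assumed instead. Indeed, let $r=2$, $n\ge4$ and $S=\{(x,x^q)\colon x\in D\}$, where $D\subseteq\fqn$ has dimension $3$. Every hyperplane meets $S$ in dimension at most one. By \eqref{eq:hyp} and \eqref{eq:rank}, $\cC_{S^\perp,G}$ has dimension $2n$ and parameters $(3,n,q;2)$, so it is MRD. The correspondence is unaffected, since there $t=\frac{rn}{h+1}\ge n$.
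\end{remark}

\section{Characterizations of $h$-scattered subspaces}\label{sec:char}

The following theorem contains \cite[Corollaries 5.2 and 5.4]{ZZ}. Its proof uses nothing about codes.

\begin{theorem}\label{th:char}
Let $1\le h<\min\{r,n\}$, and let $S$ be a subspace of $V$ of dimension $t=\frac{rn}{h+1}$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is $h$-scattered;
\item[\rm(b)] $w_{S^\perp}(\bv)\le h$ for every $\bv\ne\bz$;
\item[\rm(c)] $\dim(S\cap H)\le t-n+h$ for every hyperplane $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (b) and (c) are equivalent by \eqref{eq:hyp}. Let $\mu\colon\fqn\otimes S\to V$ be given by $a\otimes\bs\mapsto a\bs$. Let $A$ and $B$ range over the $(h+1)$-dimensional subspaces of $\fqn$ and of $S$, respectively; note that $t\ge n\ge h+1$. Consider the statements
\begin{itemize}
\item[(i)] $\mu$ is injective on every $\fqn\otimes B$;
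\item[(ii)] $\mu$ is injective on every $A\otimes S$;
\item[(iii)] $\mu$ maps every $A\otimes S$ onto $V$.
\end{itemize}
The union of the spaces $\fqn\otimes B$ and the union of the spaces $A\otimes S$ are the same set, namely the set of all sums $a_0\otimes\bs_0+\dots+a_h\otimes\bs_h$. Hence (i) and (ii) are equivalent. So are (ii) and (iii), because $\dim(A\otimes S)=(h+1)t=\dim V$.

Now $\mu(\fqn\otimes B)=\langle B\rangle_{\fqn}$. Thus (i) says that no $B$ lies in an $h$-dimensional $\fqn$-subspace. This is (a), since the spanning condition follows from (iii).

On the other hand, by \eqref{eq:adj},
\begin{equation}\label{eq:key}
\mu(A\otimes S)^\perp=\{\bv\in V\colon a\bv\in S^\perp\text{ for all }a\in A\}.
\end{equation}
Thus (iii) says that, for $\bv\ne\bz$, the space $\{a\in\fqn\colon a\bv\in S^\perp\}$ contains no $A$. This is (b).
\end{proof}

We can now prove the correspondence, which is stated in \cite[Section 5]{ZZ} for $n\ge h+3$.

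\begin{theorem}\label{th:main}
Let $1\le h<r$ and $n\ge h+2$, and suppose that $t=\frac{rn}{h+1}$ is an integer.
\begin{itemize}
\item[\rm(1)] A $t$-dimensional subspace $S$ of $V$ is $h$-scattered if and only if $\cC_{S^\perp,G}$ is an MRD code with parameters $(t,n,q;n-h)$. Its right idealiser is then $\mathcal F_n\cong\fqn$.
\item[\rm(2)] Every $\fq$-linear MRD code with parameters $(t,n,q;n-h)$ and right idealiser of order $q^n$ is equivalent to $\cC_{S^\perp,G}$ for some $t$-dimensional $h$-scattered subspace $S$ of $V$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $t\ge n$, so an MRD code with these parameters has dimension $t(h+1)=rn$. Part (1) follows from Theorem \ref{th:char} and Theorem \ref{th:code} with $U=S^\perp$. For (2), take $U$ from Theorem \ref{th:converse} and apply (1) to $S=U^\perp$.
\end{proof}

No other subspaces give MRD codes of dimension $rn$ with $t\ge n$.

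\begin{corollary}
Let $U\ne\{\bz\}$ be a subspace of $V$ of codimension $t\ge n$. Then $\cC_{U,G}$ is an MRD code of dimension $rn$ if and only if $U^\perp$ is $h$-scattered of dimension $\frac{rn}{h+1}$ for some $h\in\{1,\dots,r-1\}$.
\end{corollary}

\begin{proof}
If the code is MRD of dimension $rn$ and minimum rank $n-h$, then $h<n$ and $t(h+1)=rn$. As $n\le t<rn$, we get $1\le h<r$. If instead $U^\perp$ is $h$-scattered of dimension $t=\frac{rn}{h+1}$, then $t\ge r$ by the spanning condition, so again $h<n$. In both cases Theorems \ref{th:code} and \ref{th:char} apply.
\end{proof}

\section{Previously known proofs}\label{sec:known}

In \cite{ZZ}, the implication (a)$\Rightarrow$(c) of Theorem \ref{th:char} is taken from \cite[Theorem 2.8]{CMPZ}, where it is proved by a long computation with Gaussian coefficients. The reverse implication goes through the Delsarte dual of $S$, which is the source of the hypothesis $n\ge h+3$. The proof of the converse theorem \cite[Theorem 3.5]{ZZ} uses the conjugacy of Singer cycles and computes $\dim U$ from the MacWilliams identities. In Theorem \ref{th:converse} these are replaced by the explicit map $Y$ and the surjectivity of $G$.

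The proof in \cite[Theorems 3.3 and 4.9]{MNT}, of which \cite[Section 2]{GN} gives an elementary version, regards $\ker\mu$ as a rank metric code. One shows that $S$ is $h$-scattered exactly when this code has minimum distance at least $h+2$, and compares with the Singleton bound. One then applies the duality theorem for MRD codes \cite{Delsarte,Gabidulin} to reach the code of $S$. Our reading of (i) is a form of their first step. The remaining steps are replaced by the equality $\dim(A\otimes S)=\dim V$ and by \eqref{eq:key}.

The equivalence of (a) with (ii), and the remark that (ii) forces (iii), are in \cite[Lemma 2.1]{Giannoni}. There they serve to construct subspaces, and the passage to codes is made by quoting the correspondence. What we add is that, by \eqref{eq:key}, the lemma proves the correspondence itself, in both directions. The device of trading injectivity for surjectivity and then taking orthogonal complements is classical for MDS codes; for related linear-algebraic arguments in the rank metric see \cite{Ravagnani}.

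\section{Intersections with hyperplanes}\label{sec:hyp}

The intersection numbers of \cite[Theorem 7.1]{ZZ} follow from Lemma \ref{lem:res} by the usual inversion argument for the rank distribution of an MRD code (cf.\ \cite{Delsarte,Gabidulin}).

\begin{theorem}
Let $S$ be an $h$-scattered subspace of $V$ of dimension $t=\frac{rn}{h+1}$. Every hyperplane meets $S$ in dimension $t-n+i$ for some $i\in\{0,\dots,h\}$. For each such $i$, the number of these hyperplanes is positive and equals
\[ \frac1{q^n-1}\gauss ni\sum_{j=0}^{h-i}(-1)^jq^{\binom j2}\gauss{n-i}j\left(q^{t(h+1-i-j)}-1\right). \]
\end{theorem}

\begin{proof}
As $S$ spans $V$, we have $t\ge r$ and so $h<n$. By Theorems \ref{th:char} and \ref{th:code}, $\cC_{S^\perp,G}$ is MRD of dimension $rn$ and minimum rank $n-h$. By \eqref{eq:hyp} and \eqref{eq:rank}, $\dim(S\cap H_{\bv})=t-n+\dim\ker\Gamma_{\bv}$, which proves the first claim.

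For a subspace $D\subseteq\fqn$, let $N(D)$ be the number of $\bv\ne\bz$ with $\ker\Gamma_{\bv}=D$. By Lemma \ref{lem:res}, $\sum_{E\supseteq D}N(E)$ equals $q^{t(h+1-\dim D)}-1$ if $\dim D\le h$, and it is zero otherwise. The M\"obius function of the subspace lattice takes the value $(-1)^jq^{\binom j2}$ on intervals of length $j$ \cite[Section 3.10]{Stanley}. Hence, for $\dim D=i\le h$, the number $N(D)$ is the sum over $j$ in the statement. There are $\gauss ni$ choices of $D$, and each hyperplane comes from $q^n-1$ vectors $\bv$.

Finally, $D$ lies in fewer than $q^n\le q^t$ subspaces of dimension $i+1$, whence
\[ N(D)\ge \left(q^{t(h+1-i)}-1\right)-q^t\left(q^{t(h-i)}-1\right)>0.\qedhere \]
\end{proof}

\section{Conclusions}\label{sec:concl}

The correspondence of \cite{ZZ} reduces to the fact that a linear map between spaces of the same finite dimension is injective exactly when it is surjective. We close with three comments on the hypotheses.
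\begin{itemize}
\item The condition $h<n$ in Theorem \ref{th:char} is necessary. If $h\ge n$, then (b) holds for every $S$, whereas $t<r$ prevents $S$ from spanning $V$.
\item The condition $n\ge h+2$ in Theorem \ref{th:main} is needed for the statement on the idealiser. If $n=h+1$, the code is the whole of $\Hom(\fqn,W)$ and its right idealiser is $\Hom(\fqn,\fqn)$.
\item Theorem \ref{th:char} and its proof hold for any field extension of degree $n$, separable or not. It suffices to replace the trace by any non-zero linear form with values in the base field.
\end{itemize}

\end{document}
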